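# Hyperconvexity beyond continuous graphs: topological boundaries and the projective plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Yang proved that a bounded pseudoconvex domain in $\mathbb C^n$ is hyperconvex if its boundary is locally a continuous graph. We replace graphs by arbitrary topological hypersurfaces that can be flattened along a holomorphic family of curves. For a larger class, with no continuity assumption, we show that hyperconvexity is equivalent to tautness. We also prove the Wang–Yang theorem in $\mathbb P^2$, where it was known for Lipschitz boundaries. Two examples show the limits of these results. One is a pseudoconvex bi-Lipschitz image of the ball in $\mathbb C^4$ that is not hyperconvex.

## 1. Introduction

Throughout, $\Omega$ is a relatively compact domain with nonempty boundary in a complex manifold, and "pseudoconvex" means locally pseudoconvex. A relatively compact open set is *hyperconvex* if it carries a continuous negative plurisubharmonic (psh) function tending to $0$ at the boundary.

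We write local holomorphic coordinates as $(z,w)\in\mathbb C^{n-1}\times\mathbb C$. The letter $B$ denotes a ball in $\mathbb C^{n-1}$, $\mathbb D$ the unit disc, and $\mathcal L$ the Levi form. The boundary of $\Omega$ is *continuous* if near each boundary point, in some holomorphic coordinates,
$$\Omega=\{\operatorname{Im}w>g(z,\operatorname{Re}w)\},\qquad g\text{ continuous}.\tag{1}$$

### Known results

For bounded pseudoconvex domains in $\mathbb C^n$, hyperconvexity was proved for $C^2$ boundaries by Diederich–Fornæss [DF], for $C^1$ by Kerzman–Rosay [KR], for Lipschitz by Demailly [De], for log-Lipschitz by Avelin–Hed–Persson [AHP], and for Hölder by Chen [Ch]. The best result, for continuous boundaries, is due to Wang and Yang [WY]. Harz [Hz] gave a variant of their proof. Nemirovski, Reppekus and Shcherbina [NRS, Proposition 2.9] state the result in Stein manifolds.

In $\mathbb P^n$, hyperconvexity was proved for $C^2$ boundaries by Ohsawa–Sibony [OS] and for Lipschitz boundaries by Harrington [Hr]. As Chen points out in [Ch], a construction of Diederich and Ohsawa [DO, Theorem 1.4] shows that it can fail in projective spaces below Lipschitz regularity.

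### New results

**Definition 1.** The boundary of $\Omega$ is *fibrewise flat* if each boundary point has a holomorphic coordinate neighbourhood $O$ and a homeomorphism
$$H:O\to B\times\mathbb D,\qquad H(z,w)=(z,h(z,w)),$$
with $\Omega\cap O=\{\operatorname{Im}h>0\}$.

**Definition 2.** The domain $\Omega$ has *simple slices* if the following holds for each $p\in\partial\Omega$. There are a holomorphic chart $B\times\Delta$ around $p$, with $\Delta$ a bounded plane domain, a point $a\in\Delta$ with $B\times\{a\}\subset\Omega$, and a neighbourhood $U\subset B\times\Delta$ of $p$. For every $(z,w)\in\Omega\cap U$, the component containing $w$ of the slice
$$D_z=\{\xi\in\Delta:(z,\xi)\in\Omega\}$$
is simply connected and contains $a$.

Recall that $\Omega$ is *taut* if every sequence of holomorphic maps $\mathbb D\to\Omega$ has a subsequence that either converges locally uniformly to a map into $\Omega$ or is compactly divergent.

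**Theorem A.** *Let $\Omega$ be a relatively compact domain in a Stein manifold.*

*(a) If $\Omega$ is pseudoconvex and its boundary is fibrewise flat, then $\Omega$ is hyperconvex.*

*(b) If $\Omega$ has simple slices, then $\Omega$ is hyperconvex if and only if it is taut.*

The theorem of [WY] is the case of (a) in which $h$ is a positive multiple of $w-ig(z,\operatorname{Re}w)$. The class in (a) is strictly larger in every dimension. For example, let $\varphi$ be a Riemann map of a Jordan domain whose boundary has positive area. By the Carathéodory and Schoenflies theorems, the domain
$$\{|\varphi(w)|^2+\max(|z|^2-1,0)^3<1\}$$
has fibrewise flat boundary. This boundary has positive volume, so it is not locally a continuous graph in any coordinates.

Part (b) needs no continuity. It covers (1) for discontinuous $g$, when $\Delta$ is a rectangle and $g$ stays away from its top side. It also covers every bounded domain in $\mathbb C^n$ that is star-shaped about $0$: use the charts $(z,w)\mapsto e^w(z,1)$, with a long rectangle $\Delta$. Neither half of the slice condition can be omitted, since the punctured disc and the Hartogs triangle are taut but not hyperconvex.

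**Theorem B.** *Every pseudoconvex domain $\Omega\subsetneq\mathbb P^2$ with continuous boundary is hyperconvex.*

Theorem B does not follow from [WY] by the usual localization, which needs a strictly psh function near $\partial\Omega$. The next theorem shows that "fibrewise" cannot be dropped from Theorem A(a), and that the dimension in Theorem B is optimal.

**Theorem C.** *(a) For $n\ge4$ there is a bi-Lipschitz homeomorphism of $\mathbb C^n$ that maps the unit ball onto a pseudoconvex domain which is not hyperconvex.*

*(b) For $n\ge3$ there is a Stein domain in $\mathbb P^n$ with continuous boundary which is not hyperconvex.*

By (a), even Demailly's theorem fails if "Lipschitz graph" is replaced by "Lipschitz submanifold". I do not know whether (a) holds for $n=2,3$. The failure in projective spaces goes back to [DO]; we prove (b) to determine exactly the dimensions in which it occurs.

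## 2. Patching

A *barrier* for an open set $G$ at $p\in\partial G$ is a negative psh function on $G\cap U$, for some neighbourhood $U$ of $p$, that tends to $0$ at every point of $\partial G\cap U$.

**Lemma 1.** *Let $G$ be relatively compact and open. Suppose that for every compact $L\subset G$ and every $\varepsilon>0$ there is a continuous psh function $v\le0$ on $G$ with $v\le-1$ on $L$ and $\liminf_{x\to\partial G}v\ge-\varepsilon$. Then $G$ is hyperconvex.*

*Proof.* Exhaust $G$ by compact sets $L_k\subset\operatorname{int}L_{k+1}$. Take $v_k$ for $L_k$ and $\varepsilon=1/k$. Then $\max(-1,\sup_k(v_k-1/k))$ is locally a finite maximum. It is continuous, psh and negative, and it tends to $0$ at $\partial G$. ∎

The next lemma is the localization argument of [KR], in the form we need.

**Lemma 2.** *Let $G$ be relatively compact and open, with a barrier at each boundary point. If there is a smooth strictly psh function $\psi$ near $\partial G$, then $G$ is hyperconvex.*

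*Proof.* We may assume that the barriers are continuous with values in $[-1,0)$. Indeed, if $\rho$ is a barrier and $U=\{|x|<1\}$ is a small coordinate ball, then $\max(\rho,|x|^2-1)$ tends to $0$ on all of $\partial(G\cap U)$. A bounded domain in $\mathbb C^n$ with a negative psh function tending to $0$ at the boundary has a continuous one [Bl, Theorem 1.6]. Take such a function on each component of $G\cap U$, scaled to be $\ge-1/k$ on the $k$-th component.

Cover $\partial G$ by finitely many open sets $V_j\Subset V_j'\Subset U_j$, with $U_j$ in the domain of $\psi$ and with such barriers $\rho_j$ on $G\cap U_j$. For $t<0$, the set
$$\{x\in G\cap\overline{V_i'}\cap\overline{V_j'}:\rho_i(x)\le t\}$$
is compact. We can therefore choose $t_0=-1$ and $t_{k+1}\in(t_k/2,0)$ so that $\rho_i\le t_k$ implies $\rho_j\le t_{k+1}$ on all these overlaps.

Let $\tau$ be the piecewise affine function on $(-\infty,0)$ with $\tau(t_k)=k$ and breakpoints $t_1,t_2,\dots$. It is convex and increasing, it tends to $+\infty$ at $0$, and $|\tau(\rho_i)-\tau(\rho_j)|\le2$ on the overlaps. By convexity,
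$$|\tau(\rho_i-s)-\tau(\rho_j-s)|\le2\qquad(s>0).\tag{2}$$

Choose $\chi_j\in C_c^\infty(V_j')$ with $0\le\chi_j\le1$ and $\chi_j=1$ on $V_j$. Choose $M$ so that each $3\chi_j+M\psi$ is psh. On $G\cap V$, where $V=\bigcup V_j$, put
$$u_s(x)=M\psi(x)+\max_{j:\,x\in V_j'}\big(\tau(\rho_j(x)-s)+3\chi_j(x)\big).$$
By (2), the $j$-th term does not attain the maximum near $\partial V_j'$. Hence $u_s$ is continuous and psh. For a constant $C$ independent of $s$,
$$u_s\le\tau(-s)+C,\qquad\liminf_{x\to\partial G}u_s\ge\tau(-s)-C.$$

Let $L\subset G$ be compact and contain $G\setminus V$ in its interior. On $L\cap V$ we have $u_s\le C_L$, with $C_L$ independent of $s$. So $\max(u_s,C_L)$ extends by $C_L$ to a psh function on $G$. For small $s$, the function
$$v=\frac{\max(u_s,C_L)-\tau(-s)-C}{\tau(-s)+C-C_L}$$
satisfies the hypothesis of Lemma 1. ∎

## 3. Proof of Theorem A

For $0<t<1$, let $\mu(t)$ be the Grötzsch modulus: $\mathbb D\setminus[0,t]$ is conformally equivalent to $\{1<|\zeta|<e^{\mu(t)}\}$. Then $\mu>0$, and $\mu(t)\to0$ as $t\to1$.

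The next proposition says that the logarithm of the elliptic nome is psh. According to [WY], a psh property of the nome for variations of simply connected domains is proved in the note [AI], in one version by a double cover. I know that note only through this description, and the idea should be credited to it. We give a proof that allows disconnected slices, using the discrete description of a condenser modulus due to Bagby [Ba].

**Proposition 3.** *Let $D\subset B\times\Delta$ be a pseudoconvex open set containing $B\times\{a\}$. Let $V_z$ be the component of the slice $D_z$ containing $a$. Let $W\subset D$ be an open set such that, for $(z,w)\in W$, the domain $V_z$ is simply connected and $w\in V_z\setminus\{a\}$. Put $t(z,w)=|\varphi_z(w)|$, where $\varphi_z:V_z\to\mathbb D$ is a Riemann map with $\varphi_z(a)=0$. Then $-\mu(t(z,w))$ is psh on $W$.*

*Proof.* We work near a fixed $(z_0,w_0)\in W$. Choose a closed Jordan region $J\subset V_{z_0}$ with $a$ and $w_0$ in its interior. For nearby $(z,w)$ we have $J\subset V_z$ and $w\in\operatorname{int}J$. On $\widehat{\mathbb C}\setminus J$ define
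$$s_w(\xi)=\sqrt{\frac{\xi-w}{\xi-a}},\qquad s_w(\infty)=1.$$
This is holomorphic in $(w,\xi)$. Since $s_w^2$ is injective and has no zero there, $s_w(\xi)+s_w(\xi')$ never vanishes. Put
$$K_z=\widehat{\mathbb C}\setminus D_z,\qquad E=s_w(K_z),\qquad k(s,s')=\log\left|\frac{s+s'}{s-s'}\right|,\qquad I(\nu)=\iint k\,d\nu\,d\nu .$$

*Step 1: the minimum of $I(\nu)$ over probability measures on $E$ is $\mu:=\mu(t(z,w))$.*

Let $\tilde E=s_w(\widehat{\mathbb C}\setminus V_z)$, so that $\partial\tilde E\subset E\subset\tilde E$. The complement of $\tilde E\cup(-\tilde E)$ in $\widehat{\mathbb C}$ is the double cover of $V_z$ branched over $a$ and $w$. It consists of two copies of $\mathbb D\setminus[0,t]$ glued along the slit, so it is conformally the annulus $\{e^{-\mu}<|\zeta|<e^{\mu}\}$.

With the right choice of $\zeta$, the function $u=\log|\zeta|$ extends to a continuous odd function on $\widehat{\mathbb C}$, equal to $\pm\mu$ on $\pm\tilde E$. We have $-\Delta u=2\pi(\nu_0-\check\nu_0)$, where $\nu_0$ is a probability measure on $\partial\tilde E$ and the check denotes reflection in $0$. Thus $u-\int k(\cdot,s')\,d\nu_0(s')$ is bounded, harmonic and odd, hence zero.

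It follows that $I(\nu_0)=\mu$, and that $I(\nu)=\mu+I(\nu-\nu_0)$ for every probability measure $\nu$ of finite energy on $E$. For $\sigma=\nu-\nu_0$, the number $2I(\sigma)$ is the logarithmic energy of $\sigma-\check\sigma$. This measure has total mass zero, so its energy is nonnegative. Step 1 follows.

*Step 2: plurisubharmonicity.*

The kernel $k$ is lower semicontinuous and bounded below on $E\times E$. By the usual Fekete argument, the numbers
$$e_N(z,w)=\min_{\xi_1,\dots,\xi_N\in K_z}\binom N2^{-1}\sum_{i<j}k\big(s_w(\xi_i),s_w(\xi_j)\big)$$
increase to $\min I=\mu$.

We now use Słodkowski's theorem [Sl]. Let $x\mapsto K_x$ be an upper semicontinuous family of nonempty compact subsets of $\mathbb C$ whose graph has pseudoconvex complement. If $\Phi$ is psh near the graph, then $x\mapsto\max_{K_x}\Phi(x,\cdot)$ is psh. (The case of several parameters follows by restriction to complex lines.)

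Our family $K_z$ satisfies these hypotheses in the coordinate $1/(\xi-a)$. Each function $-k(s_w(\xi_i),s_w(\xi_j))$ is the logarithm of the modulus of a holomorphic function on $\operatorname{int}J\times(\widehat{\mathbb C}\setminus J)^N$. Maximizing over $\xi_1,\dots,\xi_N$ one at a time shows that $-e_N$ is psh. So is the decreasing limit $-\mu$. ∎

**Proposition 4.** *A pseudoconvex domain with fibrewise flat boundary, in any complex manifold, has a barrier at each boundary point.*

*Proof.* Take $O$ and $H$ as in Definition 1, normalized so that $p=(0,0)$ and $h(p)=0$. After shrinking $B$, and $O$ with it, we can choose a disc $\Delta$, a number $\varepsilon>0$ and a point $a$ such that
$$U:=\{|h|<\varepsilon\}\subset B\times\Delta\subset O,\qquad B\times\{a\}\subset\Omega\cap U.$$
Let $D=\Omega\cap(B\times\Delta)$.

Each $D_z$ is the intersection of $\Delta$ with a plane domain homeomorphic to a half-disc. Its components are therefore simply connected. The slices of $\Omega\cap U$ are connected and contain $a$. Hence Proposition 3 applies on $W=\Omega\cap U\cap\{w\ne a\}$.

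Let $(z,w)\in W$ tend to a point of $\partial\Omega\cap U$. The point $H^{-1}(z,\operatorname{Re}h(z,w))$ lies in the same fibre, is not in $\Omega$, and has the same limit. Thus $\operatorname{dist}(w,\partial V_z)\to0$. Koebe's theorems give
$$\operatorname{dist}(w,\partial V_z)\ge\tfrac1{16}\operatorname{dist}(a,\partial V_z)\,(1-t(z,w))^2,$$
and $\operatorname{dist}(a,\partial V_z)$ stays bounded below. So $t\to1$, and $-\mu(t)$ is a barrier at $p$. ∎

*Proof of Theorem A.* Part (a) follows from Proposition 4 and Lemma 2.

For (b), recall that hyperconvex domains are taut [KR] and that taut domains are pseudoconvex [Wu]. Let $\Omega$ be taut with simple slices. Take the data of Definition 2, with $U$ disjoint from $B\times\{a\}$. By Proposition 3 and Lemma 2, it suffices to show that $t\to1$ at $\partial\Omega\cap U$.

Suppose instead that $(z_k,w_k)\to x\in\partial\Omega\cap U$ with $t(z_k,w_k)\le t_*<1$. The centres of the discs $\zeta\mapsto(z_k,\varphi_{z_k}^{-1}(\zeta))$ converge to a point of $B\times\{a\}\subset\Omega$. By tautness, a subsequence converges to a disc in $\Omega$. This disc takes the value $x$ at some point of $\{|\zeta|\le t_*\}$, a contradiction. ∎

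## 4. Proof of Theorem B

By Proposition 4, $\Omega$ has barriers. If some smooth function is strictly psh near $\partial\Omega$, Lemma 2 finishes the proof. We assume from now on that there is no such function.

The obstruction is a compact set $\Sigma\subset\partial\Omega$ filled by holomorphic discs. Such sets were studied by Sibony [Si] and by Shcherbina [S2, Theorem 5.4]. Steps 1 and 2 follow their ideas, with proofs included because we need discs of uniform size. The main new point is Step 3, which constructs a global negative psh function tending to zero on $\Sigma$. Norms and distances refer to the Fubini–Study metric.

### Step 1. The set $\Sigma$

Let $Y$ be the compact space of unit tangent vectors of $\mathbb P^2$ based at points of $\partial\Omega$. The subspace $\{\mathcal Lf|_Y:f\in C^\infty(\mathbb P^2,\mathbb R)\}$ of $C(Y)$ contains no strictly positive function. By Hahn–Banach there is a probability measure $m$ on $Y$ with
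$$\int_Y\mathcal Lf\,dm=0\qquad\text{for all smooth }f.\tag{3}$$
Let $\Sigma\subset\partial\Omega$ be the projection of the support of $m$. It is compact and nonempty.

If $P$ is a relatively compact open subset of a chart and $f$ is smooth and psh near $\Sigma\cap\overline P$, then
$$\sup_{\Sigma\cap\overline P}f=\sup_{\Sigma\cap\partial P}f.\tag{4}$$
Otherwise, after adding a constant and a small multiple of $|x|^2$, we may assume that $f$ is strictly psh, negative on $\Sigma\cap\partial P$, and positive somewhere on $\Sigma\cap P$. Let $\kappa$ be smooth and convex, with $\kappa=0$ on $(-\infty,0]$ and $\kappa'>0$ on $(0,\infty)$. The function equal to $\kappa\circ f$ in $P$ and to $0$ outside $P$ is smooth and psh near $\Sigma$. It is strictly psh near some point of $\Sigma$. After a cutoff away from $\Sigma$, this contradicts (3).

It follows that $\mathbb P^2\setminus\Sigma$ is pseudoconvex. If not, the Hartogs figure criterion gives a closed coordinate bidisc in which $\Sigma$ misses $\{|z|\le\varepsilon\}\cup\{|w|=1\}$ but meets the open bidisc. Then (4) fails for $f=-\log|z|$ and $P=\{\varepsilon<|z|<1,\ |w|<1\}$.

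Proper pseudoconvex open subsets of $\mathbb P^n$ are Stein [Ta]. Hence $\mathbb P^2\setminus\Sigma$ carries a smooth strictly psh function.

### Step 2. Discs of uniform size

We use Shcherbina's theorem [S1, Main Theorem]. Let $Q\subset\mathbb C_z\times\mathbb R_{\operatorname{Re}w}$ be a ball, and let $\Gamma\subset\mathbb C^2$ be the graph of a continuous real function on $\partial Q$. Then the polynomial hull $\widehat\Gamma$ is the graph of a continuous function on $\overline Q$. Its part over $Q$ is a disjoint union of complex discs. Each disc is closed in $Q\times\mathbb R$ and is a holomorphic graph $w=f(z)$ over a plane domain.

**Lemma 5.** *Take coordinates (1) centred at $p\in\Sigma$. There is $r_0>0$ such that every $q\in\Sigma$ near $p$ lies on a holomorphic graph*
$$L_q=\{w=f_q(z),\ |z|<r_0\}\subset\Sigma.$$
*These graphs lie in a fixed compact subset of the chart.*

*Proof.* Choose a small ball $Q$ centred at $0$ and an open interval $I\supset g(\overline Q)$ such that $Q\times I$ is relatively compact in the chart. Let $\Gamma$ be the graph of $g|_{\partial Q}$. By convexity, $\widehat\Gamma\subset\overline Q\times I$. Applying (4) to squared moduli of polynomials gives $\Sigma\cap(Q\times I)\subset\widehat\Gamma$.

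Fix a small $c>0$, and let $w=f_\pm(z)$ be the discs of $\widehat\Gamma$ with $\operatorname{Re}f_\pm(0)=\pm c$. Choose $r_0$ so that both are defined on $|z|\le r_0$ and satisfy $\operatorname{Re}f_-<\operatorname{Re}f_+$ there. The set
$$R=\{|z|\le r_0,\ \operatorname{Re}f_-(z)\le\operatorname{Re}w\le\operatorname{Re}f_+(z)\}$$
is a compact neighbourhood of $0$ in $Q$.

Let $q\in\Sigma$ lie over the interior of $R$, and let $w=f(z)$ be the disc through $q$. Since $\widehat\Gamma$ is a graph, distinct discs have disjoint projections to $Q$. So, as $f$ is continued from $q$ within $\{|z|<r_0\}$, its graph stays over $R$. The disc is closed in $Q\times\mathbb R$, so $f$ is defined on all of $\{|z|<r_0\}$.

It remains to show that the nonempty relatively closed set $Z=\{|z|<r_0:(z,f(z))\in\Sigma\}$ is the whole disc. If it is not, there is a point $b\notin Z$ with a unique nearest point $z_0\in Z$. For small $\sigma>0$ put
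$$W=-i(w-f(z)),\qquad P=\{|z-z_0|<\sigma,\ |W|<\sigma\}.$$
On $\Sigma\cap\overline P$, the function $W$ takes no nonzero real value, because both $(z,w)$ and $(z,f(z))$ lie on the graph $\widehat\Gamma$. Using the principal cube root, set
$$\Theta=-\log|z-b|-A\operatorname{Re}W^{1/3}.$$
Note that $\operatorname{Re}W^{1/3}\ge\frac12|W|^{1/3}$.

At points of $\Sigma\cap\partial P$ with $W=0$ we have $|z-b|>|z_0-b|$. By compactness, for large $A$,
$$\sup_{\Sigma\cap\partial P}\Theta<\Theta(z_0,f(z_0)).$$
This inequality persists if $W$ is replaced in $\Theta$ by $W+\varepsilon$, for small $\varepsilon>0$. The new function is pluriharmonic near $\Sigma\cap\overline P$, which contradicts (4). ∎

### Step 3. A global function vanishing on $\Sigma$

Put $d(x)=\operatorname{dist}(x,\Sigma)$.

**Proposition 6.** *There are $\eta,c,C>0$ and a continuous psh function $\phi$ on $\Omega$ with*
$$-Cd^\eta\le\phi\le-c\,d^\eta.$$

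*Proof.* Cover $\Sigma$ by finitely many neighbourhoods from Lemma 5, each contained in $\{|z|<r_0/2\}$ in its chart. Assign to each $q\in\Sigma$ one of these charts and the disc $L_q$. Write $z_q$ for the first coordinate of $q$. All constants below are independent of $q$, by Cauchy's estimates for $f_q$. Put
$$W_q=-i(w-f_q(z)),\qquad P_q(t)=\{|z-z_q|<t,\ |W_q|<t\}.$$

Along $L_q$, the form $dW_q$ is a nowhere zero holomorphic section of $T^*\mathbb P^2$. The Fubini–Study metric has positive bisectional curvature, so this bundle is Griffiths negative. Therefore
$$N_q(z)=\log\|dW_q(z,f_q(z))\|$$
satisfies $\partial_z\partial_{\bar z}N_q\ge c_0>0$. By Taylor's formula, there is a holomorphic quadratic polynomial $h_q$, with uniformly bounded coefficients, such that
$$N_q(z)+\operatorname{Re}h_q(z)=a_q|z-z_q|^2+O(|z-z_q|^3),\qquad a_q\ge c_0.$$

Set $F_q=e^{h_q(z)}W_q$. Fix a small $r>0$, and put $\beta=c_0r^2/6$. Then $P_q(3r)$ lies in a fixed compact part of the chart, and
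$$\|dF_q(q)\|=1,\qquad\|dF_q(z,f_q(z))\|\ge e^{3\beta}\quad\text{for }r\le|z-z_q|\le2r.\tag{5}$$

We claim that there are $\delta,c_1>0$ such that the following hold whenever $0<d(x)<\delta$.

1. If $q\in\Sigma$ is nearest to $x$, then $x\in P_q(r)$ and $|F_q(x)|\le e^{\beta}d(x)$.
2. If $x\in P_q(2r)$, then $|F_q(x)|\ge c_1d(x)$.
3. If $x\in P_q(2r)\setminus P_q(r)$, then $|F_q(x)|\ge e^{2\beta}d(x)$.

Claim 1 follows from $F_q(q)=0$ and $\|dF_q(q)\|=1$. Claim 2 holds because $L_q\subset\Sigma$.

For claim 3, note that the $F_q$ have uniform $C^2$ bounds and that their differentials are bounded below along $L_q$. For $x=(z,w)\in P_q(2r)$ close to $L_q$, this gives
$$d(x)\le\operatorname{dist}(x,L_q)\le\big(1+C|W_q(x)|\big)\frac{|F_q(x)|}{\|dF_q(z,f_q(z))\|}.$$
Fix a small $\varepsilon_0<r$. If $|W_q(x)|\le\varepsilon_0$, then $|z-z_q|\ge r$, and claim 3 follows from (5). If $|W_q(x)|>\varepsilon_0$, it holds once $\delta$ is small.

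The key observation is that $F_q$ has bounded argument on $\Omega$. Since $L_q\subset\partial\Omega$, formula (1) shows that $W_q$ omits $(-\infty,0]$ on $\Omega\cap P_q(2r)$. So
$$\log F_q:=h_q+\operatorname{Log}W_q$$
is holomorphic there, and $|\operatorname{Im}\log F_q|\le M$ for a uniform $M$. Choose $\eta>0$ so small that
$$M\eta<\pi/2,\qquad e^{\beta\eta}\cos(M\eta)>1.\tag{6}$$
This is possible because $e^{\beta\eta}\cos(M\eta)=1+\beta\eta+O(\eta^2)$. The pluriharmonic functions $\phi_q=-\operatorname{Re}e^{\eta\log F_q}$ satisfy
$$-|F_q|^\eta\le\phi_q\le-\cos(M\eta)|F_q|^\eta.$$

On $\Omega\cap\{d<\delta\}$ define
$$\phi_0(x)=\sup\{\phi_q(x):q\in\Sigma,\ x\in P_q(2r)\}.$$
Claims 1 and 2 give $-e^{\beta\eta}d^\eta\le\phi_0\le-c_2d^\eta$ with $c_2>0$. If $x\in P_q(2r)\setminus P_q(r)$, then claim 3 and (6) give $\phi_q(x)<-e^{\beta\eta}d(x)^\eta$. By claim 1, such $q$ do not affect the supremum.

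Let $V\subset\Omega\cap\{d<\delta\}$ be a ball so small that $V\subset P_q(2r)$ whenever $V$ meets $P_q(r)$. On $V$ we then have
$$\phi_0=\sup\{\phi_q:V\subset P_q(2r)\}.$$
This is the supremum of a fixed, uniformly bounded family of pluriharmonic functions. So $\phi_0$ is continuous and psh.

Finally, $\phi=\max(\phi_0,-c_2(\delta/2)^\eta)$ is constant where $\delta/2\le d<\delta$. Extend it by this constant to the rest of $\Omega$. ∎

### Step 4. Conclusion

Let $L\subset\Omega$ be compact and let $0<\varepsilon<1$. Multiply $\phi$ by a constant so that $\phi\le-1$ on $L$, and put $G=\{\phi<-\varepsilon/2\}$.

The closure of $G$ misses $\Sigma$, so by Step 1 there is a strictly psh function near $\partial G$. At boundary points of $G$ inside $\Omega$, the function $\phi+\varepsilon/2$ is a barrier. At the other boundary points, $\max(\rho,\phi+\varepsilon/2)$ is a barrier, where $\rho$ is a barrier for $\Omega$. By Lemma 2 there is a continuous negative psh function $u$ on $G$ tending to $0$ at $\partial G$. Scale it so that $u\le-1$ on $L$.

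Set $v=\max(u-\varepsilon,\phi)$ on $G$, and $v=\phi$ on $\Omega\setminus G$. Since $v=\phi$ on the open set $\{\phi>-\varepsilon\}$, the function $v$ is continuous and psh on $\Omega$. It is negative, $v\le-1$ on $L$, and $\liminf_{x\to\partial\Omega}v\ge-\varepsilon$. Lemma 1 proves Theorem B. ∎

## 5. Proof of Theorem C

Both examples use the following obstruction. If a holomorphic map $\gamma$ from a punctured disc to $\Omega$ satisfies $\gamma(\zeta)\to\partial\Omega$ as $\zeta\to0$, then $\Omega$ is not hyperconvex. Indeed, a negative psh exhaustion composed with $\gamma$ would extend subharmonically with value $0$ at the origin, contrary to the maximum principle.

### (a) A bi-Lipschitz ball

Write $Z=(x,\nu)\in\mathbb C^2\times\mathbb C^{n-2}$. For $x\ne0$ put
$$\Phi(x)=\frac{(x_1^2\bar x_2,\ x_2^2\bar x_1,\ 0,\dots,0)}{|x|^2},\qquad\varrho(Z)=\frac{|\nu-\Phi(x)|^2}{|x|^2}.$$
Since $\Phi(\lambda x)=\lambda\Phi(x)$ for $\lambda\in\mathbb C^*$, the function $\varrho$ descends to $\mathbb P^{n-1}\setminus\{x=0\}$. Its sublevel sets there are compact, and its zero set $S$ is a real-analytic $2$-sphere.

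In the chart $x=(1,\zeta)$, the first component of $\Phi$ is $\bar\zeta/(1+|\zeta|^2)$. Its $\bar\zeta$-derivative is $(1+|\zeta|^2)^{-2}\ne0$. The other chart is symmetric. So $S$ is totally real and $\varrho$ is strictly psh near $S$. Hence $T=\{\varrho<\varepsilon_0^2\}\subset\mathbb P^{n-1}$ is Stein for small $\varepsilon_0$. The cone $\tilde T\subset\mathbb C^n\setminus\{0\}$ over $T$ is also Stein, being the complement of the zero section in a line bundle over $T$.

The function $\bar x_2/|x|^2$ is homogeneous of degree $-1$ under $\mathbb C^*$. It therefore defines a real-analytic section of $\mathcal O(-1)$ over $S$. For small $\varepsilon_0$, this section extends holomorphically to the complexification of $S$, a closed complex submanifold of $T$. By Cartan's Theorem B it extends to $T$. We obtain $f\in\mathcal O(\tilde T)$ with
$$f(\lambda Z)=\lambda^{-1}f(Z),\qquad f(x,\Phi(x))=\bar x_2/|x|^2.$$

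For small $\varepsilon,\delta>0$ define
$$\Omega=\{Z\in\tilde T:\varrho(Z)<\varepsilon^2,\ \operatorname{Re}f(Z)>-1,\ |Z|<\delta\}.$$
This set is cut out of $\tilde T$ by psh inequalities, so it is pseudoconvex. It contains $(\zeta,0,\dots,0)$ for $0<|\zeta|<\delta$, because $\varrho=f=0$ at these points. It does not contain $0$. So $\Omega$ is not hyperconvex.

It remains to straighten $\Omega$. Let $\mathbb S$ be the unit sphere of $\mathbb C^n$. The coordinates
$$\theta=x/|x|,\qquad\sigma=(\nu-\Phi(x))/|x|$$
identify $\mathbb S\cap\tilde T$ with $S^3\times\{|\sigma|<\varepsilon_0\}$. Let $k(\theta,\sigma)$ denote $\operatorname{Re}f$ on this set. For $Z\in\mathbb S$ and $0<t<\delta$, we have $tZ\in\Omega$ exactly when $Z$ belongs to
$$\Lambda_t=\{|\sigma|<\varepsilon,\ k(\theta,\sigma)+t>0\}.$$

The function $k(\theta,0)$ is $\operatorname{Re}\theta_2$ times a smooth positive function, so $0$ is a regular value of it. Hence, for small $(t,\sigma)$, the set $\{k(\cdot,\sigma)+t>0\}$ is the image of the hemisphere $\{\operatorname{Re}\theta_2>0\}$ under a diffeomorphism of $S^3$ depending smoothly on $(t,\sigma)$. For small $\varepsilon$ and $\delta$, it follows that
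$$\Lambda_t=j_t(Q)\qquad(0\le t\le\delta).$$
Here $Q\subset\mathbb R^3\times\mathbb R^{2n-4}$ is a product of open balls, and $j_t$ is a smooth family of embeddings of a neighbourhood of $\overline Q$ into $\mathbb S$.

Let $j(y)=(y,1)/|(y,1)|$ be the central projection $\mathbb R^{2n-1}\to\mathbb S$. After reflecting $Q$ if necessary, $j_0$ and $j$ have the same orientation. Since $Q$ is convex, they are isotopic near $\overline Q$: shrink towards the centre and linearize, as in the disc theorem. By isotopy extension [Hi, Chapter 8], there is a smooth family of diffeomorphisms $A_t$ of $\mathbb S$, $0\le t\le\delta$, with $A_t(\Lambda_t)=j(Q)$.

The map
$$tZ\mapsto tA_{\min(t,\delta)}(Z)\qquad(Z\in\mathbb S,\ t\ge0)$$
and its inverse have bounded derivatives off $\{0\}\cup\delta\mathbb S$. So it is a bi-Lipschitz homeomorphism of $\mathbb C^n$. It sends $\Omega$ onto $\{tZ:0<t<\delta,\ Z\in j(Q)\}$, a bounded convex domain. A radial bi-Lipschitz map about an interior point sends this domain onto a ball. ∎

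### (b) Projective spaces of dimension at least three

We thicken a variant of Ohsawa's disc bundle over an elliptic curve [Oh]; compare [DO].

*The surface.* Embed $E=\mathbb C^*/2^{\mathbb Z}$ in $\mathbb P^n$. The holomorphic vector fields on $\mathbb P^n$ that are tangent to $E$ at a given point form a subspace of codimension $n-1\ge2$. Since $\dim E=1$, some field $X$ is nowhere tangent to $E$. For small $\varepsilon$, the map $(e,y)\mapsto\exp(\varepsilon yX)e$ embeds $S=E\times\{|y|<3\}$ in $\mathbb P^n$.

On $S$, with $e=[\zeta]$, put
$$r=1-\left|y-\frac{\zeta}{|\zeta|}\right|^2,\qquad D=\{r>0\}\Subset S,\qquad\Psi=\frac1r+|y|^2.$$
On $D$ we have $\Psi\ge1$ and $r\le2|y|$. Also $r=|y|^2H/|\zeta|$, where $H=2\operatorname{Re}(\zeta/y)-|\zeta|$. Therefore
$$\mathcal L(1/r)\ge\frac{\mathcal L(-\log H)}{r}\ge\frac{\mathcal L|\zeta|}{rH}=\frac{|y|^2}{4r^2}\left|\frac{d\zeta}{\zeta}\right|^2\ge\frac1{16}\left|\frac{d\zeta}{\zeta}\right|^2 .$$
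So $\mathcal L\Psi$ is uniformly positive definite on $D$.

*The domain.* Extend $r$ and $|y|^2$, and hence $\Psi$, by a smooth tubular retraction onto $S$. Using a partition of unity and local holomorphic defining maps $\nu^{(j)}$ of $S$, put $q=\sum\chi_j|\nu^{(j)}|^2$. In holomorphic coordinates $(s,\nu)$ with $S=\{\nu=0\}$, we have $q=|\nu|_h^2$ for a smooth Hermitian metric $h$ on the trivial bundle.

Fix a thin tube over $\overline D$, covered by finitely many such charts. Inside it define, for large $A$,
$$u=qe^{A\Psi},\qquad\Omega=\{r>0,\ u<1\}.$$
The constants $c,C$ below are independent of $A$. On $\Omega$ we have $|\nu|\le Ce^{-A\Psi/2}$, so $\Omega$ stays away from the wall of the tube.

*The set $\Omega$ is Stein.* For large $A$, the function $r$ changes by a factor of at most $2$ on the segment from $(s,\nu)\in\Omega$ to $(s,0)$. On this segment, the derivatives of $\Psi$ of order $j\le3$ are $O(\Psi^{j+1})$. For a tangent vector $\xi=(\dot s,\dot\nu)$, comparison with the point $(s,0)\in D$ gives
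$$\mathcal L\Psi(\xi)\ge c|\xi|^2-C\Psi^6|\dot\nu|^2-C\Psi^4|\nu||\xi|^2.\tag{7}$$

Let $\nabla$ be the Chern connection of $h$, and put
$$P=e^{A\Psi}\,|\nabla_\xi\nu+A\,\partial\Psi(\xi)\,\nu|_h^2.$$
The function $u$ is the squared norm of the holomorphic section $\nu$ in the metric $he^{A\Psi}$. The curvature formula gives
$$\mathcal Lu(\xi)\ge P+u\big(A\,\mathcal L\Psi(\xi)-C|\xi|^2\big).\tag{8}$$
From the definition of $P$ and the bound on $|\nu|$,
$$|\dot\nu|^2\le Ce^{-A\Psi}\big(P+A^2\Psi^4|\xi|^2\big).$$

Since $A^3\sup_{t\ge1}t^{10}e^{-At/2}\to0$ as $A\to\infty$, inequality (7) yields, for large $A$,
$$\mathcal L\Psi(\xi)\ge\frac c2|\xi|^2-\frac P{2A}.$$
Then (8) gives $\mathcal Lu(\xi)\ge P/2$. Thus $u$ is psh and $\Psi+u$ is strictly psh on $\Omega$. The function $\Psi+u-\log(1-u)$ is a strictly psh exhaustion, so $\Omega$ is Stein.

*The boundary is continuous.* At a boundary point with $r>0$ we have $u=1$. The derivative of $\log u$ along $t\mapsto(s,e^t\nu)$ is $2+O(A\Psi^2|\nu|)$, which is positive for large $A$. So the boundary is smooth there.

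Now fix $A$. The remaining boundary points lie in $\partial D\subset S$. Near such a point, choose $s=(s_1,w)$ so that $\partial r/\partial v>0$, where $v=\operatorname{Im}w$. Put
$$\tilde q=qe^{A|y|^2},\qquad b=\frac{A}{\log(1/\tilde q)},$$
with $b=0$ on $S$. Then $b$ is continuous, and locally $\Omega=\{r-b>0\}$.

Off $S$, the derivative $\partial_v\log\tilde q$ is bounded. So $\partial_vb\to0$ uniformly as $\nu\to0$. Each $v$-line either lies in $S$ or misses it. Hence $r-b$ is continuous and strictly increasing in $v$ near the point. Its zero set is therefore a continuous graph, and $\Omega$ has the form (1).

*Failure of hyperconvexity.* Replace $\Omega$ by its component containing the connected set $D$. The curve $\gamma(\zeta)=([\zeta],\zeta)$, $0<|\zeta|<1$, satisfies $r\circ\gamma=2|\zeta|-|\zeta|^2$. So it lies in $D\subset\Omega$ and tends to $\partial\Omega$ as $\zeta\to0$. Thus $\Omega$ is not hyperconvex. ∎

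## References

[AHP] B. Avelin, L. Hed, H. Persson, *A note on the hyperconvexity of pseudoconvex domains beyond Lipschitz regularity*, Potential Anal. 43 (2015), 531–545.

[AI] GPT-5.6 Sol and GPT-6 Astra, *The elliptic nome, condenser capacity, and hyperconvexity*, online note, as cited in [WY].

[Ba] T. Bagby, *The modulus of a plane condenser*, J. Math. Mech. 17 (1967), 315–329.

[Bl] Z. Błocki, *The complex Monge–Ampère operator in hyperconvex domains*, Ann. Scuola Norm. Sup. Pisa 23 (1996), 721–747.

[Ch] B.-Y. Chen, *Every bounded pseudoconvex domain with Hölder boundary is hyperconvex*, Bull. Lond. Math. Soc. 53 (2021), 1009–1015.

[De] J.-P. Demailly, *Mesures de Monge–Ampère et mesures pluriharmoniques*, Math. Z. 194 (1987), 519–564.

[DF] K. Diederich, J. E. Fornæss, *Pseudoconvex domains: bounded strictly plurisubharmonic exhaustion functions*, Invent. Math. 39 (1977), 129–141.

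[DO] K. Diederich, T. Ohsawa, *On pseudoconvex domains in $\mathbb P^n$*, Tokyo J. Math. 21 (1998), 353–358.

[Hi] M. W. Hirsch, *Differential Topology*, Springer, 1976.

[Hr] P. S. Harrington, *Bounded plurisubharmonic exhaustion functions for Lipschitz pseudoconvex domains in $\mathbb{CP}^n$*, J. Geom. Anal. 27 (2017), 3404–3440.

[Hz] T. Harz, *An answer to "Hyperconvexity of pseudoconvex domains with continuous boundaries" by X. Wang and C. Yang*, arXiv:2611.33755.

[KR] N. Kerzman, J.-P. Rosay, *Fonctions plurisousharmoniques d'exhaustion bornées et domaines taut*, Math. Ann. 257 (1981), 171–184.

[NRS] S. Nemirovski, J. Reppekus, N. Shcherbina, *Hulls and boundaries*, arXiv:2605.25800.

[Oh] T. Ohsawa, *A Stein domain with smooth boundary which has a product structure*, Publ. RIMS 18 (1982), 1185–1186.

[OS] T. Ohsawa, N. Sibony, *Bounded p.s.h. functions and pseudoconvexity in Kähler manifold*, Nagoya Math. J. 149 (1998), 1–8.

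[S1] N. Shcherbina, *On the polynomial hull of a graph*, Indiana Univ. Math. J. 42 (1993), 477–503.

[S2] N. Shcherbina, *On compacts possessing strictly plurisubharmonic functions*, arXiv:2004.14469.

[Si] N. Sibony, *Pfaff systems, currents and hulls*, Math. Z. 285 (2017), 1107–1123.

[Sl] Z. Słodkowski, *Analytic set-valued functions and spectra*, Math. Ann. 256 (1981), 363–386.

[Ta] A. Takeuchi, *Domaines pseudoconvexes infinis et la métrique riemannienne dans un espace projectif*, J. Math. Soc. Japan 16 (1964), 159–181.

[Wu] H. Wu, *Normal families of holomorphic mappings*, Acta Math. 119 (1967), 193–233.

[WY] X. Wang, C. Yang, *Hyperconvexity of pseudoconvex domains with continuous boundaries*, arXiv:2611.30768.
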